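\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[The zero-two law by averaging]{The zero-two law for cosine families by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a cosine family $\left(C(t)\right)_{t\in\mathbb{R}}$, we give an elementary proof that $\limsup_{t\to0^{+}}\|C(t)-I\|<2$ forces $\|C(t)-I\|\to0$ as $t\to0$. The proof uses the binomial theorem, a telescoping sum and the triangle inequality. It needs no continuity, completeness or spectral theory. The same estimate gives the zero-two laws on the real line and at infinity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\left(C(t)\right)_{t\in\mathbb{R}}$ be a cosine family on a Banach space $X$. The \emph{zero-two law} is the implication
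\begin{equation}\label{eq:law}
\limsup_{t\to0^{+}}\|C(t)-I\|<2\quad\Longrightarrow\quad\lim_{t\to0^{+}}\|C(t)-I\|=0.
\end{equation}
It is the counterpart of the classical zero-one law for semigroups. W.~Arendt \cite{Arendt} proved it with $\frac32$ in place of $2$ and asked whether $2$ is admissible. For strongly continuous families, S.~Fackler \cite{Fackler} showed that it is when $X$ is a UMD space, and F.~Schwenninger and H.~Zwart \cite[Theorem 1.1]{SZ} settled the case of an arbitrary Banach space by estimating the resolvent of the generator. W.~Chojnacki \cite{ChAround} then used ultrapowers to extend the law to all cosine families in normed algebras.

The simplest earlier proof that we know of is due to J.~Esterle \cite{Esterle}. It has three stages. First the law is proved for scalar families, by determining their cluster values at zero. Next, Gelfand theory and the description of the continuous scalar families give a law for the spectral radius. Finally, this identifies $C(t/2)$ with a square root defined by a power series, from which the norm estimate follows.

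In this note we replace all three stages by one computation with finite sums. We prove the law in the following general form.

\begin{Theorem}\label{thm:main}
Let $C$ be a cosine family in a unital normed algebra. If
\[
\limsup_{t\to0^{+}}\|C(t)-I\|<2,
\]
then $\lim_{t\to0^{+}}\|C(t)-I\|=0$.
\end{Theorem}

The theorem of Schwenninger and Zwart is the special case in which the algebra consists of the bounded operators on $X$ and $C$ is strongly continuous. As they observed, the family $\operatorname{diag}(\cos t,\cos 2t,\dots)$ on $\ell^{2}$ shows that the constant $2$ cannot be increased.

The idea of the proof is that $(I-C(s))^{n}$ is a linear combination of $I,C(s),\dots,C(ns)$ in which the coefficient of $I$ is at least $2^{n}/(2n+1)$. If $\|I-C(s)\|\leq c<2$ and $n$ is large, this coefficient exceeds the bound $c^{n}$ for the norm of the whole expression. After we multiply by $I-C(t)$ and average over $s$, all the other terms telescope. Hence $I-C(t)$ must be small.

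The averaging argument goes back to L.~J.~Wallen \cite{Wallen}, who applied it to the powers of a single element. Chojnacki \cite[Section 3]{ChClose} adapted it to cosine sequences at distance less than $1$ from a bounded scalar one. His paper is the closest to ours in method. It uses telescoping sums and expansions of powers, and our computation with $n=1$ is essentially the first case of his Lemma 1. High powers of $C(t)-I$ appear in \cite[Theorem 4.1]{Fackler}, together with the Kato--Beurling theorem, and high powers of the scalar cosine are expanded in \cite{SZless}. What we add is that averaging $(I-C(s))^{n}$ in steps of length $t/n!$ reaches the sharp constant $2$ directly. The theorems below are known; the contribution of this note is the proof.

Section \ref{sec:origin} contains the proof of Theorem \ref{thm:main} and, for completeness, its standard reformulation in terms of the generator. In Section \ref{sec:line} we treat bounds on the real line and at infinity. No result from the cited papers is used. Throughout, $\mathbb{N}=\{1,2,\dots\}$, algebras may be real or complex, and $I$ denotes the unit.

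\section{The law at the origin}\label{sec:origin}

We begin with the definition.

\begin{definition}
A family $C=\left(C(t)\right)_{t\in\mathbb{R}}$ in a unital normed algebra is a \emph{cosine family} if $C(0)=I$ and
\begin{equation}\label{eq:dAl}
2C(s)C(t)=C(s+t)+C(s-t),\qquad s,t\in\mathbb{R}.
\end{equation}
\end{definition}

Taking $s=0$ shows that $C$ is even. We need two further consequences of (\ref{eq:dAl}). The first is the usual formula for the powers of $1-\cos s$.

\begin{lemma}\label{le:binom}
For $n\in\mathbb{N}$ and $s\in\mathbb{R}$,
\begin{equation}\label{eq:binom}
2^{n}(I-C(s))^{n}=\sum_{k=-n}^{n}a_{k}C(ks),\qquad\text{where }a_{k}=(-1)^{k}\binom{2n}{n+k}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq:dAl}), right multiplication by $2(I-C(s))$ sends $C(ks)$ to
\[
2C(ks)-C((k+1)s)-C((k-1)s),
\]
just as multiplication by $2-z-z^{-1}$ sends $z^{k}$ to $2z^{k}-z^{k+1}-z^{k-1}$. So, by induction on $n$, the left side of (\ref{eq:binom}) is obtained by replacing each $z^{k}$ with $C(ks)$ in
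\[
(2-z-z^{-1})^{n}=(-z)^{-n}(1-z)^{2n}=\sum_{k=-n}^{n}a_{k}z^{k}.\qedhere
\]
\end{proof}

The second is a bound for a sum which does not depend on the number of terms.

\begin{lemma}\label{le:tele}
Let $N,p\in\mathbb{N}$, $s>0$ and $t=ps$. If $\|I-C(u)\|\leq2$ for $0\leq u\leq Ns+t$, then
\[
\Big\|\sum_{j=1}^{N}C(js)(I-C(t))\Big\|\leq4p.
\]
\end{lemma}

\begin{proof}
Write $x_{j}=C(js)$. By (\ref{eq:dAl}) and telescoping, twice the sum equals
\begin{equation}\label{eq:tele}
\sum_{j=1}^{N}(2x_{j}-x_{j+p}-x_{j-p})=\sum_{j=1}^{p}(x_{j}-x_{j+N})+\sum_{j=1}^{p}(x_{j+N-p}-x_{j-p}).
\end{equation}
Every $x_{i}$ here is within distance $2$ of $I$, so each of the $2p$ differences on the right has norm at most $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $c\in(0,2)$ and $\delta>0$ such that $\|I-C(u)\|\leq c$ for $0\leq u\leq\delta$. Fix $n$ with $(2n+1)(c/2)^{n}<1$. The $2n+1$ numbers $|a_{k}|$ in (\ref{eq:binom}) add up to $4^{n}$, and $a_{0}$ is the largest of them. Therefore
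\[
a_{0}\geq\frac{4^{n}}{2n+1}>(2c)^{n}.
\]
Let $N\in\mathbb{N}$ and $0<t\leq\delta/(N+1)$, and put $h=t/n!$. Adding the identities (\ref{eq:binom}) for $s=h,2h,\dots,Nh$ and multiplying by $I-C(t)$ gives
\begin{equation}\label{eq:sum}
\begin{split}
Na_{0}(I-C(t))={}&\sum_{j=1}^{N}2^{n}(I-C(jh))^{n}(I-C(t))\\
&-\sum_{0<|k|\leq n}a_{k}\sum_{j=1}^{N}C(jkh)(I-C(t)).
\end{split}
\end{equation}
Since $C$ is even, Lemma \ref{le:tele} with $s=|k|h\leq t$ and $p=n!/|k|$ bounds the norm of each inner sum in the second line by $4\cdot n!$. Thus
\[
Na_{0}\|I-C(t)\|\leq N(2c)^{n}\|I-C(t)\|+4^{n+1}n!.
\]
With $K=4^{n+1}n!/(a_{0}-(2c)^{n})$, we have shown that
\begin{equation}\label{eq:est}
\|I-C(t)\|\leq\frac{K}{N}\qquad\text{for }0<t\leq\frac{\delta}{N+1}.
\end{equation}
As $N$ is arbitrary, the theorem follows.
\end{proof}

In \cite{SZ} the law is also stated in terms of the generator. Let $C$ be a cosine family of bounded operators on a Banach space $X$ which is \emph{strongly continuous}, i.e., $t\mapsto C(t)x$ is continuous for each $x\in X$. Its \emph{generator} is given by $Ax=\lim_{t\to0}2t^{-2}(C(t)x-x)$ on the set $D(A)$ of all $x$ for which the limit exists. The equivalence of the last two items below is classical, see \cite[Corollary 3.14.9]{ABHN}; we include the usual argument.

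\begin{Theorem}\label{thm:gen}
For a strongly continuous cosine family $C$ on a Banach space $X$ with generator $A$, the following assertions are equivalent.
\begin{enumerate}
\item $\limsup_{t\to0^{+}}\|C(t)-I\|<2$.
\item $\lim_{t\to0^{+}}\|C(t)-I\|=0$.
\item $A$ is a bounded operator defined on all of $X$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Item 1 implies item 2 by Theorem \ref{thm:main}. If item 3 holds, then $t^{-2}(C(t)x-x)$ is bounded on $(0,1]$ for each $x$. The uniform boundedness principle gives $\|C(t)-I\|=O(t^{2})$, and hence item 1.

Now assume item 2, and define the bounded operators
\[
F(u)x=\int_{0}^{u}(u-v)C(v)x\,dv,\qquad u\in\mathbb{R}.
\]
Then $F$ is even, and
\[
2C(t)F(u)x=F(u+t)x+F(u-t)x-2F(t)x.
\]
Indeed, as functions of $u$, both sides have the same second derivative by (\ref{eq:dAl}), and both vanish at $u=0$ together with their first derivatives. Subtracting $2F(u)x$, dividing by $t^{2}$ and letting $t\to0$, we find that $F(u)x\in D(A)$ and $AF(u)x=C(u)x-x$. Choose $u>0$ such that $\|C(v)-I\|\leq\frac12$ on $[0,u]$. Then $\|2u^{-2}F(u)-I\|\leq\frac12$, so $F(u)$ is invertible. Hence $D(A)=X$ and $A=(C(u)-I)F(u)^{-1}$ is bounded.
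\end{proof}

\section{The laws on $\mathbb{R}$ and at infinity}\label{sec:line}

The constant $K$ in (\ref{eq:est}) depends on $c$ but not on $\delta$. For this reason the same computation applies to bounds away from the origin. The first item below was proved in \cite[Theorem 3.1]{SZ} for strongly continuous families and in \cite{ChAround} in general. The second is the main result of \cite{SZinf}.

\begin{Theorem}\label{thm:line}
Let $C$ be a cosine family in a unital normed algebra. Each of the following conditions implies that $C(t)=I$ for all $t\in\mathbb{R}$.
\begin{enumerate}
\item $\sup_{t\geq0}\|C(t)-I\|<2$.
\item $\limsup_{t\to\infty}\|C(t)-I\|<2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Since $C$ is even, it suffices to consider $t>0$. Under the first condition, (\ref{eq:est}) holds for every $\delta$ with the same $K$. Hence $\|I-C(t)\|\leq K/N$ for all $N$, and so $C(t)=I$.

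Under the second condition, choose $c\in(0,2)$ and $T>0$ such that $\|I-C(u)\|\leq c$ for $u\geq T$. Take $n$, $K$ and $h=t/n!$ as in the proof of Theorem \ref{thm:main}, and choose $L\in\mathbb{N}$ with $Lh\geq T+t$. The identities (\ref{eq:tele}) and (\ref{eq:sum}) remain valid when $j$ is replaced by $j+L$ in every summand. After this shift, the factors $I-C((j+L)h)$ in (\ref{eq:sum}) have norm at most $c$. Moreover, for $s=|k|h$ and $p=n!/|k|$, the terms in (\ref{eq:tele}) are values of $C$ at points $u\geq Lh-t\geq T$. The same estimates therefore give $\|I-C(t)\|\leq K/N$ for all $N$, and again $C(t)=I$.
\end{proof}

Apart from (\ref{eq:dAl}), the proof relies on the possibility of dividing $t$ by $n!$. Some divisibility is necessary: the nonconstant cosine sequence $\cos(2\pi k/3)$, $k\in\mathbb{Z}$, stays within distance $\frac32$ of $1$, see \cite{SZinf}.

\begin{thebibliography}{99}

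\bibitem{Arendt}
W.~Arendt, \emph{A $0$--$3/2$ law for cosine functions}, Ulmer Seminare \textbf{17} (2012), 349--350.

\bibitem{ABHN}
W.~Arendt, C.~J.~K.~Batty, M.~Hieber and F.~Neubrander, \emph{Vector-valued Laplace transforms and Cauchy problems}, 2nd ed., Monographs in Mathematics 96, Birkh\"auser, Basel, 2011.

\bibitem{ChAround}
W.~Chojnacki, \emph{Around Schwenninger and Zwart's zero-two law for cosine families}, 2015. Cited here as described in \cite{Esterle} and \cite{SZless}.

\bibitem{ChClose}
W.~Chojnacki, \emph{On cosine families close to scalar cosine families}, J. Aust. Math. Soc. \textbf{99} (2015); arXiv:1411.0854.

\bibitem{Esterle}
J.~Esterle, \emph{A short proof of the zero-two law for cosine functions}, Arch. Math. \textbf{105} (2015); arXiv:1505.06065.

\bibitem{Fackler}
S.~Fackler, \emph{Regularity of semigroups via the asymptotic behaviour at zero}, Semigroup Forum \textbf{87} (2013); arXiv:1203.5498.

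\bibitem{SZ}
F.~L.~Schwenninger and H.~Zwart, \emph{Zero-two law for cosine families}, J. Evol. Equ. \textbf{15} (2015); arXiv:1402.1304.

\bibitem{SZless}
F.~L.~Schwenninger and H.~Zwart, \emph{Less than one implies zero}, Studia Math. \textbf{229} (2015), 181--188.

\bibitem{SZinf}
F.~L.~Schwenninger and H.~Zwart, \emph{A $0$--$2$ law for cosine families with $\limsup$ to $\infty$}, arXiv:1504.02355.

\bibitem{Wallen}
L.~J.~Wallen, \emph{On the magnitude of $x^{n}-1$ in a normed algebra}, Proc. Amer. Math. Soc. \textbf{18} (1967), 956.

\end{thebibliography}

\end{document}
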